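\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{mathtools,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\mb}{{\bar m}}
\newcommand{\hb}{{\bar h}}
\newcommand{\dd}{\mathrm{d}}

\title{Exact Double-Twist Expectation Values Across the BTZ Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We compute the expectation values of all light double-twist primaries in heavy states of semiclassical $\mathrm{AdS}_3/\mathrm{CFT}_2$, for static conical defects of any mass and for rotating BTZ black holes. Each is a sum over images of a product of two Gegenbauer polynomials, supplemented below the threshold by a matrix element of one elementary function. We use this formula to find the large-twist behavior at every mass, which changes form when the deficit angle passes $\pi$. We also show that none of the expectation values is analytic at the BTZ threshold, contrary to an earlier conclusion. A scalar of dimension $2h$ has a singularity $|M-M_*|^{h-1/2}$, with amplitude ratio $\sin\pi h$ between the two sides and a logarithm when $h$ is a half-integer. Spinning operators are infinitely differentiable there, but still fail to be analytic.
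}

\begin{document}
\maketitle

\section{Introduction and Overview}

What does a light field notice when a massive particle becomes a black hole? In three dimensions the metric gives little warning. A conical defect and a BTZ black hole share one line element, which depends analytically on the mass $M$ as it passes the threshold $M_*$. A quantum field, however, also responds to the global structure of the spacetime, and that does change. In this paper we measure the change using the simplest observables that depend on it: the expectation values of two-particle operators.

\subsection{Two-Particle Operators in Heavy Backgrounds}

Let $\O_{\rm L}$ be a generalized free scalar of dimension $\Delta$ in a holographic 2d CFT, and let $\O_{\rm H}$ be a heavy primary. The heavy-light (HHLL) correlator contains the Virasoro vacuum block \cite{FKW} and a block for each double-twist primary $[\O_{\rm L}\O_{\rm L}]_{n\ell}$. The strength of these extra exchanges is set by
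\begin{equation}
\C_{n\ell}=\langle\O_{\rm H}|\,[\O_{\rm L}\O_{\rm L}]_{n\ell}\,|\O_{\rm H}\rangle .
\end{equation}
Above the threshold these are thermal one-point functions, generated by propagators that wind around the horizon \cite{KM,KSS}. Below it, the correlator has been studied through mode sums and regulated image sums \cite{Hijano,BGL,Li}.

The closest work to ours is that of Grabovsky \cite{Grabovsky}. He reduced the $\C_{n\ell}$ to a triangular linear system, solved it for the lowest few operators, and considered a closed-form solution unlikely. He obtained all of them at $M=M_*$, and found their large-twist asymptotics in BTZ and in the orbifolds $\mathrm{AdS}_3/\mathbb Z_N$. Non-integer $N$ was treated numerically or by keeping one image. He concluded that the $\C_{n\ell}$ continue analytically through the threshold.

The lowest coefficient $\C_{00}$ is, at integer $N$, a sum of powers of cosecants that also occurs in the OPE of replica twist fields. There Headrick showed that it is a polynomial in $N$ for integer dimensions \cite{Headrick}, and Calabrese, Cardy, and Tonni continued it in $N$ \cite{CCT}. Our formulas extend these two facts to the whole double-twist family.

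\subsection{Main Results and Outline}

We work at leading order in large $c$, with the same propagators and Virasoro blocks as \cite{Grabovsky}. From these inputs we derive three results.
\begin{enumerate}
\item \textbf{A closed form for every operator.} Theorem~\ref{thm:main} gives $\C_{n\ell}$ for all $n$ and $\ell$, for all real $N\ge1$, and for rotating black holes.
\item \textbf{Asymptotics at every mass.} Theorem~\ref{thm:asym} proves the large-twist formula of \cite{Grabovsky} for all real $N>2$. For $1<N<2$ it gives a different law, together with the large-spin behavior.
\item \textbf{The singularity at the threshold.} Theorem~\ref{thm:threshold} shows that no $\C_{n\ell}$ is analytic at $M_*$, and finds the exact singular term for every scalar.
\end{enumerate}
Two of our tools are known: Sommerfeld's contour method for cones \cite{Sommerfeld,Dowker}, and an expansion in Gegenbauer polynomials due to Cohl \cite{Cohl}. We rederive the special cases that we need.

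Section~\ref{sec:setup} sets up the problem, and Section~\ref{sec:exact} solves it. Section~\ref{sec:asym} treats large quantum numbers, Section~\ref{sec:threshold} treats the threshold, and Section~\ref{sec:discussion} lists what remains open. Two technical steps are in the appendices.

\section{The HHLL Correlator and Its Blocks}
\label{sec:setup}

We assume $\Delta>\frac12$, and label static heavy states by
\begin{equation}
\mu=\alpha^2=1-\frac{M}{M_*}=1-\frac{12\Delta_{\rm H}}{c}.
\end{equation}
A defect has $\alpha=1/N$ with real $N\ge1$. A black hole of horizon radius $r$ has $\alpha=ir$.

\subsection{Modes and Images}

On the Euclidean cylinder, put $x=\tau+i\theta$ and $\bar x=\tau-i\theta$. Define
\begin{equation}
\sigma(\psi)=\frac2\alpha\sin\frac{\alpha\psi}{2},\qquad
g(\tau,\psi)=\big[\sigma(\psi-i\tau)\,\sigma(\psi+i\tau)\big]^{-\Delta},\qquad
a_s=\frac{\Gamma(\Delta+s)}{\Gamma(\Delta)\Gamma(1+s)} .
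\end{equation}
The vacuum block is $g(\tau,\theta)$. The full correlator is a sum over regular normal modes below the threshold, and a sum over images above it \cite{BGL,Grabovsky}:
\begin{align}
\G&=\alpha^{2\Delta-1}\sum_{j\in\mathbb Z}\sum_{s=0}^\infty a_s\,a_{s+N|j|}\,e^{-[\alpha(\Delta+2s)+|j|]\tau+ij\theta}
&&(\mu>0,\ \tau>0),\label{eq:modes}\\
\G&=\sum_{k\in\mathbb Z}g(\tau,\theta+2\pi k)&&(\mu\le0).\label{eq:images}
\end{align}
A rotating black hole has heavy weights $\frac c{24}(1+r_L^2)$ and $\frac c{24}(1+r_R^2)$. Its correlator is (\ref{eq:images}) with $\alpha=ir_L$ in the factor that depends on $x$ and $\alpha=ir_R$ in the factor that depends on $\bar x$ \cite{KV}.

\subsection{The $t$-Channel Expansion}

We label a double-twist primary by integers $m,\mb\ge0$, with
\begin{equation}
h=\Delta+m,\qquad\hb=\Delta+\mb,\qquad D=h+\hb,\qquad n=\min(m,\mb),\qquad\ell=m-\mb .
\end{equation}
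Its chiral block on the cylinder is $\big(\frac2\alpha\sinh\frac{\alpha x}2\big)^{-\Delta}(w/\alpha)^h\,{}_2F_1(h,h;2h;w)$, where $w=1-e^{-\alpha x}$ \cite{FKW}. A quadratic transformation turns this into
\begin{equation}
\label{eq:block}
b_m(x)=\frac{\big(\frac2\alpha\tanh\frac{\alpha x}2\big)^m}{\cosh^\Delta\frac{\alpha x}2}\;
{}_2F_1\Big(\frac h2,\frac{h+1}2;h+\frac12;\tanh^2\frac{\alpha x}2\Big).
\end{equation}
Thus $b_m=x^m(1+O(x^2))$ has parity $(-1)^m$, and its Taylor coefficients are polynomials in $\mu$. The OPE reads
\begin{equation}
\label{eq:OPE}
\G-g(\tau,\theta)=\sum_{\ell\ \rm even}p_{m\mb}\,b_m(x)\,b_\mb(\bar x),\qquad
p_{m\mb}=\sqrt{2c_mc_\mb}\;\C_{n\ell},
\end{equation}
where $c_m=(\Delta)_m^2/[m!\,(2\Delta+m-1)_m]$ is the mean-field coefficient \cite{HPPS}. We read (\ref{eq:OPE}) as an identity of Taylor series at $x=\bar x=0$. Each $p_{m\mb}$ is then a definite finite combination of Taylor coefficients of the left side. This is the linear system of \cite{Grabovsky}.

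\section{Solving for the Expectation Values}
\label{sec:exact}

We first decompose a single image into blocks. We then write the correlator of any defect as a superposition of images.

\subsection{The Blocks in One Image}

Let $\Pi_m(X)$ be the monic Gegenbauer polynomials for the weight $(1-X^2)^{\Delta-1}$ on $[-1,1]$, and let $P_m=\Pi_m/\|\Pi_m\|$ be the orthonormal ones. They satisfy \cite{Szego}
\begin{gather}
(X^2-1)\Pi_m''+2\Delta X\Pi_m'=\lambda_m\Pi_m,\qquad\lambda_m=m(m+2\Delta-1),\label{eq:ODE}\\
\Pi_{m+1}=X\Pi_m-\beta_m\Pi_{m-1},\qquad\beta_m=\frac{m(m+2\Delta-2)}{(2m+2\Delta-1)(2m+2\Delta-3)},\label{eq:rec}
\end{gather}
with $\beta_0=0$. Multiplying out the $\beta$'s gives
\begin{equation}
\label{eq:norm}
\|\Pi_m\|^2=\nu_\Delta\,\beta_1\cdots\beta_m=\frac{c_m\,\nu_{\Delta+m}}{a_m^2},\qquad
\nu_h\equiv\frac{\sqrt\pi\,\Gamma(h)}{\Gamma(h+\frac12)} .
\end{equation}
To treat both signs of $\mu$ together, set $t=\sigma'/\sigma=\frac\alpha2\cot\frac{\alpha\psi}2$ and define
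\begin{equation}
\label{eq:R}
R_0=1,\qquad R_1=t,\qquad R_{m+1}=tR_m+\frac\mu4\beta_mR_{m-1}.
\end{equation}
Comparison with (\ref{eq:rec}) shows that $i^mR_m=(\alpha/2)^m\,\Pi_m(X)$, where $X=i\cot\frac{\alpha\psi}2$.

\begin{lemma}
\label{lem:image}
As a power series in $x$,
$\displaystyle\ \sigma(\psi-ix)^{-\Delta}=\sigma(\psi)^{-\Delta}\sum_{m\ge0}i^ma_mR_m\,b_m(x)$.
\end{lemma}

\begin{proof}
With $Z=\coth\frac{\alpha x}2$, we have $\sigma(\psi-ix)=\sigma(\psi)\sinh(\frac{\alpha x}2)\,(Z-X)$. The Legendre functions
\[
q_h(Z)=Z^{-h}\,{}_2F_1\big(\tfrac h2,\tfrac{h+1}2;h+\tfrac12;Z^{-2}\big)
\]
are eigenfunctions of $\partial_Z(Z^2-1)\partial_Z$ with eigenvalue $h(h-1)$. Expand at large $Z$:
\[
(Z-X)^{-\Delta}=\sum_me_m(X)\,q_{\Delta+m}(Z).
\]
By the binomial theorem, $e_m$ is a polynomial of degree $m$ with leading coefficient $a_m$. Direct differentiation gives
\[
\partial_Z(Z^2-1)\partial_Z\,(Z-X)^{-\Delta}=\big[(X^2-1)\partial_X^2+2\Delta X\partial_X+\Delta(\Delta-1)\big](Z-X)^{-\Delta},
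\]
so $e_m$ obeys (\ref{eq:ODE}). The $\lambda_m$ are distinct, so $e_m=a_m\Pi_m$. This is a special case of the expansion in \cite{Cohl}.

By (\ref{eq:block}), $\sinh^{-\Delta}(\frac{\alpha x}2)\,q_{\Delta+m}(Z)=(\alpha/2)^mb_m(x)$. This proves the claim for $\mu>0$. After division by $\sigma(\psi)^{-\Delta}$, each Taylor coefficient on either side is a polynomial in $\mu$ and $t$, so the claim holds for all $\mu$.
\end{proof}

Since $g(\tau,\psi\pm\theta)=[\sigma(\psi\mp ix)\sigma(\psi\pm i\bar x)]^{-\Delta}$, a pair of opposite images contains only even spins:
\begin{equation}
\label{eq:pair}
g(\tau,\psi+\theta)+g(\tau,\psi-\theta)=2\sum_{\ell\ \rm even}i^\ell F(\psi)\,b_m(x)b_\mb(\bar x),\qquad
F\equiv a_ma_\mb\,\sigma^{-2\Delta}R_mR_\mb .
\end{equation}
We suppress the labels $m,\mb$ on $F$. By homogeneity it has an expansion
\begin{equation}
\label{eq:fj}
F(\psi)=\psi^{-D}\sum_{j\ge0}f_j\,(\mu\psi^2)^j ,
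\end{equation}
whose radius of convergence in $\mu\psi^2$ is $4\pi^2$ because $F$ blows up at $\alpha\psi=2\pi$.

\subsection{The Closed Form}

For non-integer $N$ there is no quotient group to sum over. Sommerfeld's method replaces the sum with an integral along the upward line $L=\pi+i\mathbb R$. As we show in Appendix~\ref{app:contour}, the mode sum (\ref{eq:modes}) satisfies
\begin{equation}
\label{eq:sommerfeld}
\G-g(\tau,\theta)=\frac i{4\pi}\int_L\dd\psi\,\cot\frac\psi2\,\big[g(\tau,\psi+\theta)+g(\tau,\psi-\theta)\big],\qquad|\theta|<\pi .
\end{equation}
For complex $x,\bar x$ near zero, the integrand is holomorphic and decays uniformly like $e^{-\alpha\Delta|\mathrm{Im}\,\psi|}$. The image sum (\ref{eq:images}), with $k=0$ removed, also converges uniformly there. We may therefore insert (\ref{eq:pair}) in both and read off
\begin{equation}
\label{eq:p}
p_{m\mb}=i^\ell\times
\begin{cases}
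\displaystyle\frac i{2\pi}\int_L\dd\psi\,F(\psi)\cot\frac\psi2,&\mu>0,\\[10pt]
\displaystyle2\sum_{k\ge1}F(2\pi k),&\mu\le0.
\end{cases}
\end{equation}

To put this in its final form, introduce
\begin{equation}
W(X)=(1-X^2)^\Delta P_m(X)P_\mb(X),\qquad
K(X)=-\frac1{2\pi}\,\frac{\sin\pi N}{\cosh(2N\,\mathrm{artanh}\,X)-\cos\pi N},
\end{equation}
and write $\langle m|f|\mb\rangle=\int_{-1}^1\dd X\,(1-X^2)^{\Delta-1}f\,P_mP_\mb$.

\begin{theorem}
\label{thm:main}
Let $\ell$ be even. For a defect with real $N\ge1$,
\begin{equation}
\label{eq:cone}
\C_{n\ell}=(-1)^n\sqrt{\frac{\nu_h\nu_\hb}2}\,\Big(\frac\alpha2\Big)^{D-1}
\bigg[\alpha\sum_{1\le k<N/2}W\Big(i\cot\frac{\pi k}N\Big)+\langle m|K|\mb\rangle\bigg],
\end{equation}
where the last term is replaced by $\frac\alpha2W(0)$ if $N$ is an even integer. For a black hole,
\begin{equation}
\label{eq:btz}
\C_{n\ell}=i^\ell\sqrt{2\nu_h\nu_\hb}\,\Big(\frac{r_L}2\Big)^h\Big(\frac{r_R}2\Big)^\hb
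\sum_{k\ge1}\frac{P_m(\coth\pi kr_L)\,P_\mb(\coth\pi kr_R)}{\big(\sinh\pi kr_L\,\sinh\pi kr_R\big)^\Delta}.
\end{equation}
The extremal and massless cases are the termwise limits of (\ref{eq:btz}).
\end{theorem}

\begin{proof}
Using $\sigma^{-2}=(\alpha/2)^2(1-X^2)$ and (\ref{eq:norm}), we have
\begin{equation}
\label{eq:FW}
i^\ell F=(-1)^n\sqrt{c_mc_\mb\,\nu_h\nu_\hb}\;(\alpha/2)^D\,W(X).
\end{equation}
For a defect, move $L$ in (\ref{eq:p}) to $\mathrm{Re}\,\psi=\pi N$. No singularity of $F$ is crossed, and each pole $\psi=2\pi k<\pi N$ contributes $2F(2\pi k)$. On the new line $\psi=\pi N+iy$ we have $X=\tanh\frac{\alpha y}2$, so $F$ is even in $y$. Only the even part of
\[
\cot\frac{\pi N+iy}2=\frac{\sin\pi N-i\sinh y}{\cosh y-\cos\pi N}
\]
survives, and the line contributes $\int\dd y\,KF$. Substituting (\ref{eq:FW}) and $\dd y=\frac2\alpha\,\dd X/(1-X^2)$, and dividing by $\sqrt{2c_mc_\mb}$, gives (\ref{eq:cone}). For even $N$ the line meets a pole. The principal value then vanishes by parity, and half of the residue remains.

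For a black hole, apply Lemma~\ref{lem:image} to each chiral factor with its own value of $\alpha$. Here $R_m=(r/2)^m\Pi_m(\coth\frac{r\psi}2)$, and (\ref{eq:norm}) gives (\ref{eq:btz}).
\end{proof}

The sum in (\ref{eq:cone}) runs over the geodesics that avoid the defect. We interpret the matrix element of $K$ as diffraction by the defect, and it vanishes for odd integer $N$. At $N=2$ the formula gives
\[
\C_{00}=\frac{2^{-4\Delta}}{\sqrt2},\qquad
\C_{02}=-\frac{2^{-4\Delta-4}}{\sqrt2}\sqrt{\frac{\Delta+1}{2\Delta+1}},\qquad
\C_{20}=\frac{2^{-4\Delta-8}}{\sqrt2}\,\frac{\Delta+1}{2\Delta+1}.
\]
At $\mu=0$ it gives $p_{m\mb}=2i^\ell a_ma_\mb(2\pi)^{-D}\zeta(D)$. Both agree with \cite{Grabovsky}.

\subsection{Some Consequences}
\label{sec:consequences}

\paragraph{Very light defects.} For $N=1+\varepsilon$, we have $K=\frac\varepsilon4(1-X^2)+O(\varepsilon^2)$ uniformly on $[-1,1]$. The recurrence (\ref{eq:rec}) then gives
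\begin{equation}
\C_{n\ell}=\frac{(-1)^n\varepsilon}{2^{D+1}}\sqrt{\frac{\nu_h\nu_\hb}2}\,
\Big[(1-\beta_n-\beta_{n+1})\,\delta_{\ell,0}-\sqrt{\beta_{n+1}\beta_{n+2}}\;\delta_{|\ell|,2}\Big]+O(\varepsilon^2).
\end{equation}
Only spins 0 and 2 appear at first order, as one expects from the exchange of one graviton.

\paragraph{Integer dimensions.} If $\Delta$ is an integer, $F$ is even and meromorphic. The integral over $L$ is then half of a closed contour integral around the origin:
\begin{equation}
\label{eq:poly}
p_{m\mb}=-\frac{i^\ell}2\,\mathop{\rm Res}_{\psi=0}\Big[F(\psi)\cot\frac\psi2\Big]\qquad(\mu>0).
\end{equation}
By (\ref{eq:fj}), every expectation value is a polynomial in the defect mass, of degree at most $D/2$. For example, $p_{00}=\frac1{720}(1-\mu)(1+11\mu)$ at $\Delta=2$. At $\Delta=1$,
\begin{equation}
\label{eq:examples}
p_{00}=\frac{1-\mu}{12},\qquad p_{20}=-\frac{1-\mu^2}{720},\qquad p_{40}=\frac{(1-\mu)^2(2+\mu)}{60480}.
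\end{equation}
As a check at non-integer $N$, take $\Delta=1$ and $N=\frac32$. Then (\ref{eq:cone}) gives
\[
p_{00}=\frac1{18\pi}\int_{-\infty}^\infty\frac{\dd y}{\cosh^2(y/3)\cosh y}=\frac5{108},
\]
which matches (\ref{eq:examples}).

\paragraph{Signs.} For $1<N<2$ there are no images and $K>0$ on $(-1,1)$, so $(-1)^n\C_{n0}>0$. For black holes, $i^\ell\C_{n\ell}>0$ because $P_m>0$ on $[1,\infty)$. In particular, the BTZ values with $\ell\equiv2$ mod 4 are nonzero at the Hawking--Page temperature. The zero predicted there by modular covariance \cite{Grabovsky} is a cancellation between BTZ and thermal AdS, and does not hold in either phase separately.

\section{Large Twist and Large Spin}
\label{sec:asym}

The two terms of (\ref{eq:cone}) behave very differently at large degree. The image terms evaluate the polynomials away from $[-1,1]$, where they grow exponentially, while the matrix element of $K$ stays bounded. The first image leaves the sum at $N=2$.

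\begin{theorem}
\label{thm:asym}
Fix an even $\ell$ and let $n\to\infty$.
\begin{enumerate}
\item[(a)] For real $N>2$, and for static black holes with $\alpha=ir$,
\begin{equation}
\label{eq:heavy}
\C_{n\ell}\sim\frac{i^\ell}{2\sqrt{2\pi n}\,\cos^2\frac{\pi\alpha}2}\Big(\frac\alpha2\cot\frac{\pi\alpha}2\Big)^D .
\end{equation}
\item[(b)] For $N=2$, $\C_{n\ell}$ vanishes for odd $n$, and $\C_{n\ell}\sim i^\ell4^{-D}\sqrt{2/(\pi n)}$ for even $n$.
\item[(c)] For $1<N<2$,
\begin{equation}
\label{eq:light}
\C_{n\ell}=(-1)^n\sqrt{\frac\pi{2n}}\,\Big(\frac\alpha2\Big)^{D-1}\bigg[\frac1\pi\int_0^\pi\dd\vartheta\,K(\cos\vartheta)\cos\ell\vartheta+o(1)\bigg].
\end{equation}
\end{enumerate}
If instead $1<N<2$, $n$ is fixed, and $\ell\to+\infty$, the bracket in (\ref{eq:cone}) is
\begin{equation}
\label{eq:spin}
\langle n+\ell|K|n\rangle\sim\frac{2^{\Delta+1}}{\pi^2}\sin^2(\pi N)\,\Gamma(1+N)\,\Gamma(\Delta+N)\,P_n(1)\;\ell^{-\Delta-2N-1/2}.
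\end{equation}
\end{theorem}

\begin{proof}
We use $\nu_h\sim\sqrt{\pi/h}$ and two standard limits \cite[Thms.~8.21.7, 8.21.8]{Szego}. The first is
\[
P_m(X)\sim\frac{\big(X+\sqrt{X^2-1}\big)^{m+\Delta-1/2}}{\sqrt{2\pi}\,(X^2-1)^{\Delta/2-1/4}}\qquad(X\notin[-1,1]),
\]
on the branch where $|X+\sqrt{X^2-1}|>1$. The second is $P_{2j}(0)\sim(-1)^j\sqrt{2/\pi}$. Together with $P_{2j+1}(0)=0$, the second limit proves (b).

For (a), the $k$th image has $|X+\sqrt{X^2-1}|=\cot\frac{\pi k\alpha}2$, which exceeds 1 and decreases with $k$. The last term of (\ref{eq:cone}) is bounded, since $|\langle m|K|\mb\rangle|\le\sup|K|$. So $k=1$ dominates, with
\[
(-1)^nW\sim i^\ell\,\frac{\cot^{D-1}(\pi\alpha/2)}{2\pi\sin\pi\alpha},
\]
and (\ref{eq:heavy}) follows. In BTZ the same calculation applies with hyperbolic functions. Because $P_m$ is nondecreasing on $[1,\infty)$, all terms with $k\ge2$ together are bounded by a constant times the $k=2$ term.

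For (c), note that $XP_m=\sqrt{\beta_{m+1}}P_{m+1}+\sqrt{\beta_m}P_{m-1}$ with $\beta_m\to\frac14$. Hence
\[
\langle n+|\ell|\,|f|n\rangle\to\frac1\pi\int_0^\pi\dd\vartheta\,f(\cos\vartheta)\cos\ell\vartheta
\]
for every polynomial $f$. Uniform approximation extends this to the continuous function $K$. The argument is a standard one \cite{Nevai}.

For (\ref{eq:spin}), Rodrigues' formula and $m$ integrations by parts give, for non-integer $s>0$,
\begin{equation}
\label{eq:endpoint}
\int_{-1}^1\dd X\,(1-X^2)^{\Delta-1}\Big(\frac{1-X}2\Big)^sP_m(X)\sim\frac{2^\Delta\,\Gamma(\Delta+s)}{\Gamma(-s)}\,m^{-\Delta-2s-1/2}.
\end{equation}
For integer $s$ the integral vanishes at large $m$. The function $KP_n$ is smooth on $(-1,1)$. Near $X=1$ it is analytic in $1-X$ and $(1-X)^N$, with leading term
\[
-\frac{\sin\pi N}\pi\,P_n(1)\Big(\frac{1-X}2\Big)^N .
\]
Subtracting finitely many powers at each endpoint leaves a remainder of class $C^{2k}$, with $k$ as large as we like. Its Gegenbauer coefficients are $O(m^{-2k})$, because the operator in (\ref{eq:ODE}) is symmetric. The two endpoints contribute equally for even $\ell$. Setting $s=N$ in (\ref{eq:endpoint}) and using the reflection formula for $\Gamma(-N)$ gives (\ref{eq:spin}).
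\end{proof}

Equation (\ref{eq:heavy}) is the formula that \cite{Grabovsky} found by Darboux's method, and it does not extend below $N=2$. The integral in (\ref{eq:light}) is positive for $\ell=0$, so for all $N>1$
\begin{equation}
\limsup_{n\to\infty}|\C_{n0}|^{1/D}=\frac\alpha2\max\Big\{1,\ \cot\frac{\pi\alpha}2\Big\}.
\end{equation}
This rate has a kink at deficit angle $\pi$.

\section{The Singularity at the BTZ Threshold}
\label{sec:threshold}

We now restrict to static states. By (\ref{eq:p}), $\C_{n\ell}$ is real-analytic for $0<\mu\le1$ and for $\mu<0$. Each image is also analytic at $\mu=0$. However, the expansion (\ref{eq:fj}) of the $k$th image converges only for $k^2|\mu|<1$, so the sum need not be.

\begin{theorem}
\label{thm:threshold}
Near $\mu=0$ the expectation values behave as follows.
\begin{enumerate}
\item[(a)] For $\ell\ne0$, $\C_{n\ell}$ is a $C^\infty$ function of $\mu$.
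\item[(b)] For $\ell=0$ and $h=\Delta+n$, $\C_{n0}$ is a $C^\infty$ function plus
\begin{equation}
\label{eq:singular}
\frac{(-1)^n\,\nu_h}{\sqrt2\,\pi\,4^h}\;|\mu|^{h-1/2}\times
\begin{cases}\tan\pi h,&\mu>0,\\ \sec\pi h,&\mu<0.\end{cases}
\end{equation}
If $h-\frac12$ is an integer, this term is replaced on both sides by
\begin{equation}
\label{eq:log}
\frac{(-1)^{n+1}\nu_h}{\sqrt2\,\pi^2\,4^h}\;\mu^{h-1/2}\log|\mu| .
\end{equation}
\item[(c)] No $\C_{n\ell}$ is real-analytic at $\mu=0$.
\end{enumerate}
\end{theorem}

The proof occupies the next three subsections.

\subsection{One Formula for Both Sides}

Set $\psi_*=\pi N$ for $\mu>0$, and $\psi_*=\infty$ for $\mu\le0$. We claim that $p_{m\mb}=i^\ell(I+J)$, where
\begin{equation}
\label{eq:IJ}
I=\frac1\pi\int_\pi^{\psi_*}\dd\psi\,F(\psi),\qquad
J=\frac2\pi\int_0^\infty\dd y\,\frac{\mathrm{Im}\,F(\pi+iy)}{e^y+1}.
\end{equation}
For $\mu\le0$ this is the midpoint Abel--Plana formula. It applies because $F$ is holomorphic in $\mathrm{Re}\,\psi\ge\pi$ and is bounded there by an integrable decreasing function of $\mathrm{Re}\,\psi$.

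For $\mu>0$, write (\ref{eq:p}) as $i^\ell\frac i{2\pi}\int\dd y\,F(\pi+iy)\tanh\frac y2$, and use
\[
\tanh\frac y2=\mathrm{sgn}(y)\Big(1-\frac2{e^{|y|}+1}\Big).
\]
The second term gives $J$. The first gives $\frac1{2\pi}\big(\int_\pi^{\pi+i\infty}+\int_\pi^{\pi-i\infty}\big)F\,\dd\psi$. Move both rays to $\mathrm{Re}\,\psi=\pi N$. There they cancel, since $F$ is even about $\pi N$, and the two horizontal segments add up to $I$.

Appendix~\ref{app:smooth} shows that $J$ is $C^\infty$ across $\mu=0$, and that it may be differentiated under the integral sign. Any singularity of finite order must therefore come from $I$.

\subsection{The Selection Rule and the Singular Term}

\paragraph{Spinning operators.} We have $\partial_\psi t=-\sigma^{-2}=-(t^2+\mu/4)$. In these variables, (\ref{eq:ODE}) becomes $\partial_\psi(\sigma^{-2\Delta}\partial_tR_m)=-\lambda_m\sigma^{-2\Delta}R_m$. Since $\lambda_m-\lambda_\mb=\ell(D-1)$, it follows that
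\begin{equation}
\ell(D-1)\,\sigma^{-2\Delta}R_mR_\mb=-\partial_\psi\Big[\sigma^{-2\Delta}\big(R_\mb\,\partial_tR_m-R_m\,\partial_tR_\mb\big)\Big].
\end{equation}
The bracket vanishes at $\psi_*$. For a defect this is because it is odd in $t$, and $t(\pi N)=0$. For $\mu\le0$ it is because $\sigma\to\infty$ while $t$ stays bounded. So for $\ell\ne0$, $I$ is a constant times the bracket at $\psi=\pi$, which is analytic at $\mu=0$. This proves (a).

\paragraph{The lowest scalar.} Take $m=\mb=0$, fix a small $\mu\neq0$, and suppose for the moment that $0<\mathrm{Re}\,\Delta<\frac12$. Write $\int_\pi^{\psi_*}=\int_0^{\psi_*}-\int_0^\pi$. The first piece is a beta integral, and the second can be done term by term:
\begin{equation}
\label{eq:I00}
I=\frac{\nu_\Delta}{\pi4^\Delta}\,|\mu|^{\Delta-1/2}
\begin{Bmatrix}\tan\pi\Delta\\ \sec\pi\Delta\end{Bmatrix}
-\sum_{j\ge0}\frac{f_j\,\pi^{2j-2\Delta}}{2j+1-2\Delta}\,\mu^j .
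\end{equation}
The upper entry is for $\mu>0$, and the series converges for $|\mu|<4$. The left side is holomorphic for $\mathrm{Re}\,\Delta>0$, so (\ref{eq:I00}) continues to all such $\Delta$. Since $\C_{00}=p_{00}/\sqrt2$, this gives (\ref{eq:singular}) for $n=0$.

If $\Delta=q+\frac12+\epsilon$ with $q$ a positive integer, the first term is, on both sides of the threshold,
\[
-\frac{\nu_\Delta}{\pi^24^\Delta}\,\frac{\mu^q|\mu|^\epsilon}{\epsilon}+O(\epsilon).
\]
Its pole cancels against the $j=q$ term of the series. What remains is (\ref{eq:log}) plus a convergent power series in $\mu$.

\paragraph{The other scalars.} Evaluating $tR_nR_{n-1}$ in two ways with (\ref{eq:R}) gives
\begin{equation}
R_n^2=-\frac\mu4\beta_nR_{n-1}^2+R_{n+1}R_{n-1}+\frac\mu4\beta_{n-1}R_nR_{n-2}.
\end{equation}
The last two terms have spin 2, so their contributions to $I$ are analytic. By induction and (\ref{eq:norm}), the singular part of $\C_{n0}$ is that of $\C_{00}$ multiplied by
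\[
\frac{a_n^2}{c_n}\Big(-\frac\mu4\Big)^n\beta_1\cdots\beta_n=\Big(-\frac\mu4\Big)^n\frac{\nu_{\Delta+n}}{\nu_\Delta}.
\]
This proves (b).

\subsection{The Failure of Analyticity}

For scalars, (c) follows from (b). Now let $\ell\ne0$, and suppose first that $\Delta$ is not an integer. We know that $I$ is analytic. By (\ref{eq:fj}), the coefficient of $\mu^j$ in the Taylor series of $J$ is, for $2j\ne D-1$,
\begin{equation}
\frac{2f_j}\pi\int_0^\infty\dd y\,\frac{\mathrm{Im}\,(\pi+iy)^{2j-D}}{e^y+1}
=f_j\bigg[2(2\pi)^{2j-D}\zeta(D-2j)-\frac{\pi^{2j-D}}{D-2j-1}\bigg].
\end{equation}
Here we applied (\ref{eq:IJ}) to $\psi^{-s}$ and continued in $s$. For large $j$, the functional equation gives
\[
(2\pi)^{2j-D}\,|\zeta(D-2j)|=\frac{|\sin\pi\Delta|}\pi\,\Gamma(1+2j-D)\,\zeta(1+2j-D),
\]
which grows factorially. Since $\limsup|f_j|^{1/j}=1/(4\pi^2)$, the Taylor series has zero radius of convergence.

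Finally, let $\Delta$ be an integer. Then $\C_{n\ell}$ is a polynomial for $\mu>0$, by (\ref{eq:poly}). If it were analytic at $\mu=0$, it would equal the same polynomial for all $\mu<0$. But (\ref{eq:btz}) is nonzero and tends to zero as $r\to\infty$, which no polynomial does. This completes the proof of Theorem~\ref{thm:threshold}. \qed

\subsection{A Massless Example}

Both kinds of singularity can be seen explicitly at $\Delta=1$. Let $d_s(j)$ be the sum of the $s$th powers of the divisors of $j$. In terms of Eisenstein series, the static image sums are $p_{00}=\frac{r^2}{12}\big(1-E_2(ir)\big)$ and $p_{20}=\frac{r^4}{720}\big(1-E_4(ir)\big)$. Their modular transformations give
\begin{align}
p_{00}&=\frac{1+r^2}{12}-\frac r{2\pi}-2\sum_{j\ge1}d_1(j)\,e^{-2\pi j/r},\\
p_{20}&=-\frac{1-r^4}{720}-\frac13\sum_{j\ge1}d_3(j)\,e^{-2\pi j/r}.
\end{align}
The first terms are the conical values (\ref{eq:examples}) at $\mu=-r^2$. The scalar has in addition the cusp $-r/2\pi$, in agreement with (\ref{eq:singular}). The spin-2 operator departs from its conical continuation only through powers of the Boltzmann factor $e^{-\beta}$, where $\beta=2\pi/r$.

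\section{Discussion and Future Directions}
\label{sec:discussion}

\paragraph{Summary of main results.} We have solved the $t$-channel matching problem for the semiclassical HHLL correlator in every static defect and every BTZ black hole. The solution identifies two special masses. At deficit angle $\pi$, the large-twist behavior changes form. At the BTZ threshold, every expectation value is continuous and none is analytic. Black hole one-point functions therefore cannot be obtained by continuing the defect expectation values in the mass.

\paragraph{Why scalars are special.} The term $I$ is what results from replacing the sum over images by an integral, which amounts to averaging the correlator over angles. This suggests attributing (\ref{eq:singular}) to the s-wave modes, whose frequencies $\alpha(\Delta+2s)$ collapse at the threshold. The same modes cause the singular linear response found in \cite{BGL,Grabovsky}. Our exponent, and the amplitude ratio $\sin\pi h$, depend only on the dimension of the operator.

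\paragraph{Future work.} We took $c\to\infty$ before approaching the threshold. At finite $c$ we expect the singularity to be rounded in the near-extremal window where Schwarzian fluctuations are large \cite{GMT}, but we have not computed this. Bulk interactions lie outside our analysis. So do spinning defects, whose propagator depends on how one treats a region with closed timelike curves \cite{Li}.

\appendix

\section{From Modes to a Contour Integral}
\label{app:contour}

Here we derive (\ref{eq:sommerfeld}). In the strip $|\mathrm{Re}\,\psi|<2\pi N$, the function $g(\tau,\psi)$ is even, and is holomorphic apart from cuts running from $\pm i\tau$ to $\pm i\infty$. It decays like $e^{-\alpha\Delta|\mathrm{Im}\,\psi|}$. Fix $0<\delta<\tau$, and let $\gamma$ be the polygonal contour through $-\pi+i\infty$, $-\pi+i\delta$, $\pi+i\delta$, and $\pi+i\infty$, in that order.

With $u=e^{i\alpha\psi}$ and $\rho=e^{-\alpha\tau}$, we have $g=\alpha^{2\Delta}\rho^\Delta(1-\rho u)^{-\Delta}(1-\rho/u)^{-\Delta}$. The contour becomes a loop that starts and ends at $u=0$ and circles $u=\rho$ counterclockwise. Euler's beta integral in loop form reads
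\[
\frac1{2\pi i}\oint\dd u\,u^{s-1}(1-\rho/u)^{-\Delta}=a_s\,\rho^s\qquad(s\ge0).
\]
Expanding $(1-\rho u)^{-\Delta}$ in powers of $u$ therefore gives
\begin{equation}
\frac1{2\pi}\int_\gamma\dd\psi\,e^{i|j|\psi}g(\tau,\psi)=\alpha^{2\Delta-1}\sum_{s\ge0}a_s\,a_{s+N|j|}\,\rho^{\Delta+2s+N|j|}.
\end{equation}
This is the coefficient of $e^{ij\theta}$ in (\ref{eq:modes}). The sum over $j$ converges uniformly on $\gamma$, so
\begin{equation}
\G=\frac i{4\pi}\int_\gamma\dd\psi\,g(\tau,\psi)\Big[\cot\frac{\psi+\theta}2+\cot\frac{\psi-\theta}2\Big].
\end{equation}

The integrand is odd, so we may average $\gamma$ with its image under $\psi\to-\psi$. Together these two contours equal $L$, plus the downward line $\mathrm{Re}\,\psi=-\pi$, plus the clockwise rectangle with corners $\pm\pi\pm i\delta$. The two lines contribute equally. The rectangle encloses the poles at $\psi=\pm\theta$, whose residues sum to $4g(\tau,\theta)$. Hence
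\begin{equation}
\G=g(\tau,\theta)+\frac i{4\pi}\int_L\dd\psi\,g(\tau,\psi)\Big[\cot\frac{\psi+\theta}2+\cot\frac{\psi-\theta}2\Big].
\end{equation}
Now shift $\psi$ by $\mp\theta$ in the two terms and move the contours back to $L$. For $|\theta|<\pi$, both $\psi$ and the angular argument of $g$ keep their real parts in $(0,2\pi)$, so no singularity is crossed. The result is (\ref{eq:sommerfeld}).

\section{Smoothness of the Remainder}
\label{app:smooth}

Let $\psi=\pi+iy$ and $|\mu|\le1$. Put $\kappa=\cosh\frac{\alpha y}2$ for $\mu\ge0$, and $\kappa=1$ for $\mu<0$. We use the elementary bounds
\[
|\sin(a+ib)|\ge|\sin a|\cosh b,\qquad|\sinh(a+ib)|\ge|\sinh a|,\qquad\sin\frac{\pi\alpha}2\ge\alpha\quad(0\le\alpha\le1).
\]
They imply $|\sigma|\ge2\kappa$ for both signs of $\mu$.

Next, $\sigma'=\cos\frac{\alpha\psi}2$ and $\sigma=\psi\int_0^1\dd s\,\cos\frac{\alpha\psi s}2$. For $j\ge1$, Poisson's integral gives
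\[
\partial_\mu^j\cos(\alpha z)=\frac{(-1)^jz^{2j}}{2^{2j-1}(j-1)!}\int_0^1\dd s\,(1-s^2)^{j-1}\cos(\alpha zs).
\]
So $|\partial_\mu^j\sigma|$ and $|\partial_\mu^j\sigma'|$ are at most $A_j|\psi|^{2j+1}\kappa$ for all $j\ge0$, with $A_j$ independent of $\mu$ and $y$.

The function $F$ is $\sigma^{-2\Delta}$ times a polynomial in $\mu$ and $\sigma'/\sigma$. Each of its $\mu$-derivatives is therefore bounded by a polynomial in $|y|$, uniformly in $\mu$. The weight $1/(e^y+1)$ in (\ref{eq:IJ}) decays exponentially, so dominated convergence shows that $J$ is $C^\infty$ and may be differentiated under the integral.

\begin{thebibliography}{99}

\bibitem{FKW} A.~L.~Fitzpatrick, J.~Kaplan and M.~T.~Walters, \emph{Virasoro conformal blocks and thermality from classical background fields}, arXiv:1501.05315.

\bibitem{KM} P.~Kraus and A.~Maloney, \emph{A Cardy formula for three-point coefficients or how the black hole got its spots}, arXiv:1608.03284.

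\bibitem{KSS} P.~Kraus, A.~Sivaramakrishnan and R.~Snively, \emph{Black holes from CFT: universality of correlators at large $c$}, arXiv:1706.00771.

\bibitem{Hijano} E.~Hijano, \emph{Flat space physics from AdS/CFT}, arXiv:1905.02729.

\bibitem{BGL} D.~Berenstein, D.~Grabovsky and Z.~Li, \emph{Aspects of holography in conical $AdS_3$}, arXiv:2205.02256.

\bibitem{Li} Z.~Li, \emph{Spinning particle geometries in $AdS_3/CFT_2$}, arXiv:2403.05524.

\bibitem{Grabovsky} D.~Grabovsky, \emph{Heavy states in 3d gravity and 2d CFT}, arXiv:2403.13757.

\bibitem{Headrick} M.~Headrick, \emph{Entanglement R\'enyi entropies in holographic theories}, arXiv:1006.0047.

\bibitem{CCT} P.~Calabrese, J.~Cardy and E.~Tonni, \emph{Entanglement entropy of two disjoint intervals in conformal field theory II}, arXiv:1011.5482.

\bibitem{Sommerfeld} A.~Sommerfeld, \emph{Mathematische Theorie der Diffraction}, Math. Ann. \textbf{47} (1896) 317.

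\bibitem{Dowker} J.~S.~Dowker, \emph{Quantum field theory on a cone}, J. Phys. A \textbf{10} (1977) 115.

\bibitem{Cohl} H.~S.~Cohl, \emph{On a generalization of the generating function for Gegenbauer polynomials}, arXiv:1105.2735.

\bibitem{KV} E.~Keski-Vakkuri, \emph{Bulk and boundary dynamics in BTZ black holes}, arXiv:hep-th/9808037.

\bibitem{HPPS} I.~Heemskerk, J.~Penedones, J.~Polchinski and J.~Sully, \emph{Holography from conformal field theory}, arXiv:0907.0151.

\bibitem{Szego} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society (1975).

\bibitem{Nevai} P.~Nevai, \emph{Orthogonal Polynomials}, Mem. Amer. Math. Soc. \textbf{213} (1979).

\bibitem{GMT} A.~Ghosh, H.~Maxfield and G.~J.~Turiaci, \emph{A universal Schwarzian sector in two-dimensional conformal field theories}, arXiv:1912.07654.

\end{thebibliography}

\end{document}
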